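\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\mcP{{\mathcal P}}
\def\mcN{{\mathcal N}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\w{{\mathbf w}}
\newcommand{\aff}{\textnormal{aff}}
\newcommand{\Ht}{\textnormal{Ht}}
\newcommand{\Val}{\textnormal{Val}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{N}
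\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Counting points by averaging over idele classes]{Counting points on weighted projective stacks by averaging over idele classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Phillips's asymptotic for the number of rational points on a weighted projective stack which satisfy local conditions and whose image under a morphism has bounded height. Up to one M\"obius inversion, the count is the average over idele classes of a lattice point count in a single adelic region. We also show that Phillips's hypothesis at the finite places is too weak to imply any error term. We prove the asymptotic under that hypothesis, and the stated error term when the conditions at the finite places are congruence conditions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting points on weighted projective stacks}

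Schanuel \cite{Sch79} counted points of bounded height on projective space over a number field, and Deng \cite{Den98} extended the count to arbitrary weights. Bruin and Najman \cite{BN22} applied Deng's work to modular curves, and Darda \cite{Dar21} proved equidistribution for a wide class of heights using height zeta functions. Bruin and Manterola Ayala \cite{BMA23} treated heights pulled back along a morphism. Phillips \cite{Phi22} allowed both a morphism and local conditions, and it is his main theorem that we reprove here.

Let $K$ be a number field of degree $d$, with finite places $\Val_0(K)$ and infinite places $\Val_\infty(K)$. Let $n\geq 1$, let $\w'$ and $\w$ be $(n+1)$-tuples of positive integers, and put
\[
\ell=|\w'|=w'_0+\dots+w'_n,\qquad \sigma=\ell-\frac{\min_i w'_i}{d}.
\]
A \emph{local condition} at a place $v$ is a subset $\Omega_v\subseteq\mcP(\w')(K_v)$. Its \emph{cone} $\Omega_v^\aff$ is its preimage in $K_v^{n+1}-\{0\}$. Heights, reduced degrees and defects are recalled in Section~\ref{sec:prelim}.

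\begin{theorem}\label{thm:main}
Let $\varphi:\mcP(\w')\to\mcP(\w)$ be a morphism over $K$ with finite defect and reduced degree $e\geq1$. Let $S\subset\Val_0(K)$ be finite. For each $v\in V=S\cup\Val_\infty(K)$ let $\Omega_v$ be a local condition whose cone has boundary of measure zero, and put
\[
\mcN(B)=\#\{x\in\mcP(\w')(K):\Ht_\w(\varphi(x))\leq B,\ x\in\Omega_v\text{ for all }v\in V\}.
\]
Let $\kappa$ be the product of local densities \eqref{eq:kappa}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\mcN(B)=\kappa B^{\ell/e}+o(B^{\ell/e})$.
\item Suppose that $\Omega_v^\aff$ is definable in an o-minimal structure for each infinite $v$, and is open and closed in $K_v^{n+1}-\{0\}$ for each $v\in S$. Then
\[
\mcN(B)=\kappa B^{\ell/e}+
\begin{cases}
O(B^{1/e}\log B)&\text{if }\w'=(1,1)\text{ and }K=\Q,\\
O(B^{\sigma/e})&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

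This is \cite[Theorem 1.1.1]{Phi22}, in the form restated in \cite[\S4.1]{Phi22}, with one necessary correction. There the error term in (b) is asserted for all conditions at $v\in S$ with boundary of measure zero. \emph{That assertion is false.} Proposition~\ref{prop:counter} shows that in this generality the $o(B^{\ell/e})$ of (a) cannot be improved at all, even on $\P^1_\Q$. The open and closed conditions in (b) are those given by finitely many congruences on a primitive representative. The degenerate case $n=0$ is settled in Remark~\ref{rem:zero}. We also recover Phillips's theorem for infinitely many local conditions (Theorem~\ref{thm:infinite}).

The proofs in \cite{Den98,BMA23,Phi22} follow Schanuel. One sorts points by ideal class and, when there is a morphism, by defect. One then builds a fundamental domain for the units out of logarithms of local heights, as is also done in the recent work of Chan, Loughran and Rome \cite{CLR26}. To count lattice points in this domain, Phillips uses Wilkie's theorem on $\R_{\exp}$ \cite{Wil96} and the counting theorem of Barroero and Widmer \cite{BW14}.

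We need none of these steps. Instead of selecting a representative of each point, we integrate over all its idelic rescalings (Lemma~\ref{lem:average}). This deals with ideal classes, units and defects at once, and the height conditions that remain are semi-algebraic. The required lattice point estimate is proved in a few lines by sliding the lattice (Lemma~\ref{lem:slide}). Beyond basic facts about adeles, we quote only two textbook results: the compactness and volume of the norm one idele class group, and cell decomposition for definable sets.

The unfolding in Lemma~\ref{lem:average} is the one used for zeta functions by Hecke and Tate \cite{Tat67}, applied to a sharp cutoff. Replacing one fundamental domain by an average is in the spirit of Bhargava's method \cite{Bha05}. Lemma~\ref{lem:slide} is a variant of Davenport's lemma \cite{Dav51}. The description of heights by homogeneous local functions, and of $\kappa$ by local densities, follows Peyre \cite{Pey95} and Darda \cite{Dar21}.

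\subsection{Organization}

Section~\ref{sec:prelim} sets up local heights, and Section~\ref{sec:lattice} counts lattice points. Section~\ref{sec:count} contains the proofs of the two theorems and the counterexample. Section~\ref{sec:ec} works out the constant for elliptic curves.

\section{Preliminaries on weighted projective stacks}\label{sec:prelim}

We write $\Delta_K$, $h_K$, $R_K$ and $\varpi_K$ for the discriminant, class number, regulator and number of roots of unity of $K$. For finite $v$, let $\O_v$ be the ring of integers of $K_v$ and let $q_v=\Nm\p_v$ be the norm of the corresponding prime. For infinite $v$ it is convenient to put $q_v=\exp(1)$.

The Haar measure $m_v$ on $K_v$ is Lebesgue measure if $v$ is real, is twice Lebesgue measure if $v$ is complex, and gives $\O_v$ mass $1$ if $v$ is finite. We use the same symbol on $K_v^{n+1}$. We normalize $|t|_v$ to be the factor by which $t$ scales the measure on $K_v$, so that the product formula holds.

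\subsection{Stacks and morphisms}

Put $t\ast_\w y=(t^{w_0}y_0,\dots,t^{w_n}y_n)$, and abbreviate $\ast_{\w'}$ to $\ast$. For a field $F\supseteq K$, the set $\mcP(\w')(F)$ is the quotient of $F^{n+1}-\{0\}$ by the action $\ast$ of $F^\times$. The map $y\mapsto t\ast y$ scales the measure on $K_v^{n+1}$ by $|t|_v^\ell$.

A morphism $\varphi$ of \textbf{reduced degree} $e\geq 1$ is given by a tuple $f=(f_0,\dots,f_n)$ of polynomials over $K$ whose only common zero over $\overline K$ is the origin, and which satisfies $f(t\ast y)=t^e\ast_\w f(y)$; see \cite[Lemma 4.1]{BN22} and \cite[\S1.1]{BMA23}.

\subsection{Heights}

For $y\in K_v^{n+1}-\{0\}$ let
\[
|y|_{\w,v}=\min\{|t|_v: t\in K_v^\times,\ |y_i|_v\leq|t|_v^{w_i}\text{ for all }i\}.
\]
This equals $\max_i|y_i|_v^{1/w_i}$ for infinite $v$, and $\max_i q_v^{-\lfloor v(y_i)/w_i\rfloor}$ for finite $v$. The \textbf{height} on $\mcP(\w)(K)$ is $\Ht_\w=\prod_v|\cdot|_{\w,v}$. Define
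\[
H_v(y)=|f(y)|_{\w,v}^{1/e},\qquad H(x)=\prod_vH_v(x)=\Ht_\w(\varphi(x))^{1/e}.
\]
Each $H_v$ is positive and continuous, and is locally constant if $v$ is finite. Moreover,
\begin{equation}\label{eq:homog}
H_v(t\ast y)=|t|_vH_v(y)\qquad\text{and}\qquad H_v(y)\asymp|y|_{\w',v}.
\end{equation}
The first relation is the homogeneity of $f$. It makes $H_v/|\cdot|_{\w',v}$ constant on $K_v^\times$-orbits. Every orbit meets the compact set $\{|y|_{\w',v}=1\}$, which gives the second.

\subsection{Defects}

The \textbf{defect} of $x\in K^{n+1}-\{0\}$ is the fractional ideal $\prod_v\p_v^{\delta_v}$, where
\[
\delta_v=\min_i\lfloor v(f_i(x))/w_i\rfloor-e\min_i\lfloor v(x_i)/w'_i\rfloor.
\]
The morphism has \textbf{finite defect} if only finitely many ideals occur. Since $q_v^{-\delta_v}=(H_v(x)/|x|_{\w',v})^e$, and $K^{n+1}$ is dense in $K_v^{n+1}$, this implies that
\begin{equation}\label{eq:defect}
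H_v=|\cdot|_{\w',v}\quad\text{for all but finitely many }v.
\end{equation}
We make no other use of defects.

\section{Weighted geometry of numbers over number fields}\label{sec:lattice}

\subsection{Tame sets}

\begin{definition}[Tame set]
A measurable subset of $\R^N$ is \textbf{$L$-tame} if it meets every line in a union of at most $L$ intervals, points being allowed as intervals. It is \textbf{tame} if it is $L$-tame for some $L$.
\end{definition}

Conditions of this kind go back to \cite{Dav51}; see also Widmer \cite{Wid12}. Finite intersections and products of tame sets are tame, and an invertible linear map preserves $L$-tameness.

A set $X$ definable in an o-minimal structure, for instance a semi-algebraic set, is tame and has boundary of measure zero. Both facts are standard consequences of cell decomposition \cite[Chapters 3 and 4]{vdD98}: the members of the definable family $\{s\in\R:a+sb\in X\}$, for $a,b\in\R^N$, have a bounded number of connected components, and $\dim\partial X<N$.

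\begin{lemma}\label{lem:slide}
Let $X\subseteq\prod_{j=1}^N[-b_j,b_j]$ be $L$-tame, where all $b_j\geq1$. Then, for every $y\in\R^N$,
\[
\#\big(X\cap(y+\Z^N)\big)=\vol(X)+O_N\Big(L\,\frac{b_1\cdots b_N}{\min_jb_j}\Big).
\]
\end{lemma}

\begin{proof}
Call the left side $F(y)$. Changing $y_j$ slides the points of $y+\Z^N$ along lines parallel to the $j$-th axis. At most $\prod_{i\neq j}(2b_i+1)$ of these lines meet $X$. On each of them the count changes by at most $2L$, since the number of points in an interval is always within $1$ of its length. Changing one coordinate at a time, we see that any two values of $F$ differ by at most the stated error. The mean of $F$ over $[0,1]^N$ is $\vol(X)$.
\end{proof}

\subsection{Lattice points in adelic regions}

Let $\A_K=K_\infty\times\A_{K,0}$ be the adele ring, split into its infinite and finite parts, and let $\widehat\O=\prod_{v\nmid\infty}\O_v$. Give $\A_K^{n+1}$ the measure $m=\prod_vm_v$. For $T>0$, let $J_T$ be the set of ideles $t$ with $\prod_v|t_v|_v=T$.

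Normalize the Haar measure $d^\times t_v$ on $K_v^\times$ so that
\begin{equation}\label{eq:shell}
\{t_v: s\leq|t_v|_v<q_vs\}\ \text{ has measure $1$ for every }s>0.
\end{equation}
Fix an infinite place $u$. For $t\in J_T$, the components $t_v$ with $v\neq u$ are arbitrary, and they determine $t_u$ up to the compact group $\{|z|_u=1\}$. Give $J_T$ the measure $dt$ obtained from $\prod_{v\neq u}d^\times t_v$ and the Haar probability measure on this group. Then
\begin{equation}\label{eq:tate}
J_T/K^\times\ \text{ is compact, of volume }\ h_KR_K/\varpi_K.
\end{equation}
See \cite[\S4.3]{Tat67}, where the measure is $2^{r_1}(2\pi)^{r_2}|\Delta_K|^{-1/2}$ times ours; here $r_1$ and $r_2$ count the real and complex places. By compactness for $T=1$, there is a compact set $W\subset J_1$ such that, for all $T$, every $t\in J_T$ can be written as
\begin{equation}\label{eq:reduce}
t=\lambda c\rho,\qquad\lambda\in K^\times,\quad c\in W,\quad\rho=T^{1/d}.
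\end{equation}
The real number $\rho$ is viewed here as the idele equal to $\rho$ at the infinite places and to $1$ at the finite ones.

Call a subset of $\A_K^{n+1}$ \textbf{elementary} if it is a finite disjoint union of sets $X\times C$, with $X\subset K_\infty^{n+1}$ bounded and tame, and $C\subset\A_{K,0}^{n+1}$ compact and open.

\begin{proposition}\label{prop:adelic}
Let $E\subset\A_K^{n+1}$ be relatively compact. Uniformly for $t\in J_T$ with $T\geq1$,
\[
\#(K^{n+1}\cap t\ast E)=\frac{m(E)}{|\Delta_K|^{(n+1)/2}}\,T^\ell+
\begin{cases}
O(T^\sigma)&\text{if $E$ is elementary},\\
o(T^\ell)&\text{if }m(\partial E)=0.
\end{cases}
\]
\end{proposition}

\begin{proof}
In the first case we may assume that $E=X\times C$. Since $\lambda\ast K^{n+1}=K^{n+1}$, we may also assume that $t=c\rho$ in \eqref{eq:reduce}. As $W$ is compact, there is an integer $k\geq1$, independent of $c$, such that the finite part $c\ast C$ of $t\ast E$ is a union of $O(1)$ cosets of $k\widehat\O^{n+1}$. Each coset has measure $k^{-d(n+1)}$. By the Chinese remainder theorem it meets $K^{n+1}$ in a translate of $k\O_K^{n+1}$, a lattice of covolume $k^{d(n+1)}|\Delta_K|^{(n+1)/2}$ in $K_\infty^{n+1}$.

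Use a $\Z$-basis of $k\O_K$ to put coordinates on each factor $K_\infty$. The infinite part $c\rho\ast X$ is $L$-tame with $L$ independent of $t$, and its $d$ coordinates in the $i$-th factor are $O(\rho^{w'_i})$. By Lemma~\ref{lem:slide}, the number of its points in each translate is its volume divided by the covolume, with error $O(\rho^{d\ell-\min_iw'_i})=O(T^\sigma)$. Now sum over the cosets and use $m(t\ast E)=T^\ell m(E)$.

In the second case, partition $\A_K^{n+1}$ into products of a half-open cube of side $1/k$ and a coset of $k!\,\widehat\O^{n+1}$. The cells contained in $E$ and the cells meeting $E$ form elementary sets $E_k^-\subseteq E\subseteq E_k^+$. Their measures tend to $m(E)$, because $m(\partial E)=0$. Apply the first case to $E_k^\pm$ and let $k\to\infty$.
\end{proof}

\section{Counting points on weighted projective stacks}\label{sec:count}

\subsection{Finitely many local conditions}

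We keep the hypotheses of Theorem~\ref{thm:main}, and put $\Omega_v=\mcP(\w')(K_v)$ for $v\notin V$. For every place $v$ define
\[
D_v=\{y\in\Omega_v^\aff:q_v^{-1}<H_v(y)\leq1\},\qquad\tau_v=\int_{D_v}H_v^{-\ell}\,dm_v.
\]
With $g=\gcd(w'_0,\dots,w'_n,\varpi_K)$, the leading coefficient is
\begin{equation}\label{eq:kappa}
\kappa=\frac{g\,h_KR_K}{\ell\,\varpi_K\,|\Delta_K|^{(n+1)/2}}\prod_v\tau_v.
\end{equation}

Adding places with trivial conditions to $S$ changes neither $\mcN(B)$ nor $\kappa$. By \eqref{eq:defect} we may therefore assume that $H_v=|\cdot|_{\w',v}$ for all $v\notin V$. For such $v$ we have $D_v=\O_v^{n+1}-\pi_v\ast\O_v^{n+1}$, with $\pi_v$ a uniformizer, so $\tau_v=1-q_v^{-\ell}$. The product \eqref{eq:kappa} thus converges, as $\ell\geq2$.

For infinite $v$, homogeneity shows that $\{y\in\Omega_v^\aff:H_v(y)\leq s\}$ has measure $\omega_vs^\ell$ for some constant $\omega_v$. Hence
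\begin{equation}\label{eq:arch}
\tau_v=\int_{1/q_v}^1s^{-\ell}\,d(\omega_vs^\ell)=\ell\,\omega_v.
\end{equation}

The region in which we count is
\[
E=\Big\{y\in\Omega_u^\aff\times\prod_{v\in V-\{u\}}D_v\times\prod_{v\notin V}\O_v^{n+1}\ :\ \prod_{v\in V}H_v(y_v)\leq1\Big\}.
\]
It does not contain $0$.

\begin{lemma}\label{lem:region}
The set $E$ is relatively compact, $m(\partial E)=0$, and $m(E)=\ell^{-1}\prod_{v\in V}\tau_v$. Under the hypotheses of Theorem~\ref{thm:main}\textup{(b)}, it is elementary.
\end{lemma}

\begin{proof}
Each $H_v$ with $v\in V$ is bounded on $E$, so $E$ is relatively compact by \eqref{eq:homog}.

In case (b), each $D_v$ with $v\in S$ is compact and open by \eqref{eq:homog}. It therefore splits into finitely many compact open sets on which $H_v$ is constant. Over a product of such sets, the infinite part of $E$ is the intersection of $\prod_{v\mid\infty}\Omega_v^\aff$ with a fixed semi-algebraic set. So $E$ is elementary, and its boundary has measure zero.

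In general, $E$ is obtained from the region for trivial conditions, which falls under (b), by imposing $y_v\in\Omega_v^\aff$ for $v\in V$. Hence $m(\partial E)=0$ again.

Finally, integrating over $y_u$ first gives $\omega_u\prod_{v\in V-\{u\}}H_v(y_v)^{-\ell}$. The formula for $m(E)$ now follows from \eqref{eq:arch}.
\end{proof}

Let $\Omega$ be the set of points of $\mcP(\w')(K)$ satisfying all the local conditions. Let $\Aut(x)\subset K^\times$ be the stabilizer of a representative of $x$; it is a group of roots of unity. As in \cite{BMA23}, we first count with weights. Put
\[
M(T)=\sum_{x\in\Omega,\ H(x)\leq T}\frac1{\#\Aut(x)},\qquad G(T)=\sum_\n M(T/\Nm\n).
\]
Here and below, $\n$ runs over the non-zero integral ideals prime to $S$.

\begin{lemma}[Averaging Lemma]\label{lem:average}
For every $T>0$,
\[
G(T)=\int_{J_T/K^\times}\#(K^{n+1}\cap t\ast E)\,dt.
\]
\end{lemma}

\begin{proof}
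Group the vectors being counted into $K^\times$-orbits and unfold. All terms are non-negative, so the integral equals
\begin{equation}\label{eq:unfold}
\sum_{x\in\Omega}\frac{\vol\{t\in J_T:t^{-1}\ast x\in E\}}{\#\Aut(x)},
\end{equation}
where $x$ also denotes a representative in $K^{n+1}-\{0\}$. By \eqref{eq:homog}, we have $t^{-1}\ast x\in E$ exactly when
\begin{enumerate}[label=(\roman*)]
\item $H_v(x)\leq|t_v|_v<q_vH_v(x)$ for $v\in V-\{u\}$,
\item $|t_v|_v=q_v^{k_v}H_v(x)$ for $v\notin V$, with integers $k_v\geq0$ almost all zero, and
\item $\prod_{v\in V}H_v(x)/|t_v|_v\leq1$.
\end{enumerate}
Put $\n=\prod_{v\notin V}\p_v^{k_v}$. Since $\prod_v|t_v|_v=T$, condition (iii) says that $H(x)\Nm\n\leq T$. For each $\n$, conditions (i) and (ii) define a subset of $J_T$ of measure $1$, by \eqref{eq:shell}. The numerator in \eqref{eq:unfold} is therefore the number of $\n$ with $H(x)\leq T/\Nm\n$.
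\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:region}, Proposition~\ref{prop:adelic} applies to the integrand in Lemma~\ref{lem:average}. Using \eqref{eq:tate}, we obtain
\[
G(T)=\gamma T^\ell+r(T),\qquad\gamma=\frac{h_KR_K}{\ell\,\varpi_K\,|\Delta_K|^{(n+1)/2}}\prod_{v\in V}\tau_v,
\]
where $r(T)=o(T^\ell)$ as $T\to\infty$, and in case (b), $r(T)=O(T^\sigma)$ for $T\geq1$.

In particular, $\Omega$ has only finitely many points of bounded height, so the non-decreasing functions $M$ and $G$ vanish for small $T$. It follows that $r(T)=O(T^\ell)$ for all $T>0$, and that M\"obius inversion applies. Since $\sum_\n\mu(\n)\Nm\n^{-\ell}=\prod_{v\notin V}\tau_v$, it gives
\begin{equation}\label{eq:mobius}
M(T)=\sum_\n\mu(\n)\,G(T/\Nm\n)=\frac\kappa g\,T^\ell+\sum_\n\mu(\n)\,r(T/\Nm\n).
\end{equation}
The last sum is $o(T^\ell)$ by dominated convergence. In case (b) it is
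\[
\ll\sum_\n\min\big\{(T/\Nm\n)^\sigma,\ (T/\Nm\n)^\ell\big\}.
\]
This is $O(T^\sigma)$ if $\sigma>1$. As $n\geq1$, the only other possibility is $\w'=(1,1)$ and $K=\Q$. Then $\sigma=1$ and $\ell=2$, and the sum is $O(T\log T)$.

It remains to remove the weights. A point with no zero coordinate has $\#\Aut(x)=g$. The other points have weight at least $1/\varpi_K$ and satisfy the semi-algebraic condition $y_0\cdots y_n=0$ at $u$, for which $\tau_u=0$. Applying the estimate just proved to this single condition shows that their number is within the error term of (b). Thus $\mcN(B)=gM(B^{1/e})$ up to that error term, and the theorem follows.
\end{proof}

\subsection{Infinitely many local conditions}

The next result is the count on the domain of $\varphi$ given by \cite[Theorem 4.2.1]{Phi22}. We deduce it by the usual truncation argument, as in \cite{PS99,BBL16}.

\begin{theorem}\label{thm:infinite}
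Let $\varphi$ be as in Theorem~\ref{thm:main}. For every place $v$, let $\Omega_v$ be a local condition whose cone has boundary of measure zero. Call a point, or a vector representing it, \emph{$Q$-bad} if it fails the condition at some finite $v$ with $q_v>Q$. Suppose that, for every ball $\Psi\subset K_\infty^{n+1}$,
\[
\lim_{Q\to\infty}\limsup_{\rho\to\infty}\rho^{-d\ell}\,\#\{x\in\O_K^{n+1}\cap\rho\ast\Psi:x\text{ is $Q$-bad}\}=0.
\]
Then the number of $x\in\mcP(\w')(K)$ satisfying all the conditions and having $\Ht_\w(\varphi(x))\leq B$ is $\kappa B^{\ell/e}+o(B^{\ell/e})$, with $\kappa$ given by \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
If we drop the conditions at the finite places with $q_v>Q$, then Theorem~\ref{thm:main}(a) applies, with a constant that decreases to $\kappa$ as $Q\to\infty$. So it suffices to show that the number $b_Q(T)$ of $Q$-bad points with $H(x)\leq T$ satisfies $\lim_Q\limsup_TT^{-\ell}b_Q(T)=0$.

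Let $E$ be the region for trivial conditions. The numerator in \eqref{eq:unfold} is at least $1$ when $H(x)\leq T$. Restricting the unfolding to $Q$-bad orbits therefore gives
\[
b_Q(T)\leq h_KR_K\sup_{t\in J_T}\#\{x\in K^{n+1}\cap t\ast E:x\text{ is $Q$-bad}\}.
\]
Write $t$ as in \eqref{eq:reduce}. Since $W\ast E$ is relatively compact, there are a fixed integer $k\geq 1$ and a fixed ball $\Psi$ such that $x\mapsto(k/\lambda)\ast x$ injects $K^{n+1}\cap t\ast E$ into $\O_K^{n+1}\cap\rho\ast\Psi$. This map preserves $Q$-badness and $\rho^{d\ell}=T^\ell$, so the hypothesis gives the claim.
\end{proof}

\subsection{Limits of the error term}

The proof of \cite[Lemma 3.2.4]{Phi22} approximates a $p$-adic set by more and more boxes, while keeping the error term for a fixed number of boxes. The following example shows that this step cannot be repaired.

\begin{proposition}\label{prop:counter}
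Let $K=\Q$, let $\varphi$ be the identity of $\P^1$, let $S=\{2\}$, and impose no condition at infinity. Let $\varepsilon(B)>0$ tend to $0$ as $B\to\infty$. There is a condition $\Omega_2$, whose cone has boundary of measure zero, such that $\mcN(B)=cB^2+O(\varepsilon(B)B^2)$ holds for no constant $c$.
\end{proposition}

\begin{proof}
For each $k\geq1$ choose a positive multiple $B_k$ of $2^k$ with $\varepsilon(B_k)\leq4^{-k}$. Put
\[
F_k=\{[x:y]:x,y\in\Z\cap[1,B_k],\ 2^k\mid x,\ y\text{ odd}\},\qquad\Omega_2=\{[0:1]\}\cup\bigcup_kF_k.
\]
The finite sets $F_k$ converge $2$-adically to $[0:1]$, so $\Omega_2$ is closed and countable. The closure of its cone is thus a countable union of lines, and has measure zero. Theorem~\ref{thm:main}(a) gives $\mcN(B)=o(B^2)$, so only $c=0$ is possible.

There are $2^{-k-1}B_k^2$ pairs $(x,y)$ in the definition of $F_k$. An odd prime $p$ divides both entries of at most $2^{-k}B_k^2/p^2$ of them, and $\sum_{p\geq3}p^{-2}<1/4$. The remaining pairs are coprime and give distinct points of height at most $B_k$. Hence
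\[
\mcN(B_k)\geq2^{-k-2}B_k^2\geq2^{k-2}\varepsilon(B_k)B_k^2,
\]
which rules out $c=0$.
\end{proof}

The failure is not caused by the vanishing of $\kappa$. For $\varepsilon(B)=B^{-1}\log B$, the complement of $\Omega_2$ is an open condition of full density for which the error term $O(B\log B)$ also fails.

\begin{remark}\label{rem:zero}
The case $n=0$, with $\w'=(\ell)$, is not explicitly excluded in \cite{Phi22}. If $\ell=1$ there is only one point to count. If $\ell\geq2$, our proof gives (a) unchanged, and gives (b) whenever $\sigma=\ell(1-1/d)>1$. For $K=\Q$ the error term would be $O(1)$, which is false because there are arbitrarily long gaps between $\ell$-free integers.

This leaves $\ell=d=2$, where (b) holds for the following reason. Up to a constant factor, $G(T)$ counts pairs $(x,\n)$ with $x\in\Omega$ and $H(x)\Nm\n\leq T$. Let $\xi$ be the class of $x$ in the finite group $\prod_{v\in V}K_v^\times/K_v^{\times2}$. Let $\mathfrak b$ be $\n^2$ times the product of the primes outside $S$ at which $x$ has odd valuation. By the product formula, $H(x)\Nm\n=c_\xi(\Nm\mathfrak b)^{1/2}$ with $c_\xi$ depending only on $\xi$. Choose a modulus supported on $V$ such that every $\alpha\equiv1$ is a square at all $v\in V$. Multiplying $x$ by such $\alpha$ shows that the number of pairs above $(\xi,\mathfrak b)$ depends only on $\xi$ and the ray class of $\mathfrak b$. A ray class of a quadratic field contains $cY+O(Y^{1/3})$ integral ideals of norm at most $Y$ \cite{Lan18}. Hence $r(T)=O(T^{2/3})$, and the last sum in \eqref{eq:mobius} is $O(T)=O(T^\sigma)$.
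\end{remark}

\section{Counting elliptic curves}\label{sec:ec}

When $\varphi$ is the identity and all conditions are trivial, $\omega_v$ equals $2^{n+1}$ at real places and $(2\pi)^{n+1}$ at complex places. Then \eqref{eq:kappa} becomes
\begin{equation}\label{eq:identity}
\kappa=\frac{g\,h_KR_K}{\varpi_K\,\zeta_K(\ell)}\left(\frac{2^{r_1}(2\pi)^{r_2}}{|\Delta_K|^{1/2}}\right)^{n+1}\ell^{\,r_1+r_2-1},
\end{equation}
which is Schanuel's constant when all weights are $1$. As an illustration we recover the count of all elliptic curves in \cite[\S5]{Phi22}. We do not revisit the other applications given there.

\begin{corollary}
The number of isomorphism classes of elliptic curves over $K$ of naive height at most $B$ is
\[
\frac{2h_KR_K\,\big(2^{r_1}(2\pi)^{r_2}\big)^2\,10^{r_1+r_2-1}}{\varpi_K\,|\Delta_K|\,\zeta_K(10)}\,B^{5/6}+O\big(B^{5/6-1/(3d)}\big).
\]
\end{corollary}

\begin{proof}
These classes are the points $[a:b]\in\mcP(4,6)(K)$ with $4a^3+27b^2\neq0$, and the naive height is $\Ht_{(4,6)}^{12}$. Impose the non-vanishing as a semi-algebraic condition at $u$, which does not change $\tau_u$. Then apply Theorem~\ref{thm:main}(b) and \eqref{eq:identity}, with $\ell=10$, $\sigma=10-4/d$ and $g=2$.
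\end{proof}

\end{document}
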